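\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\vs}{\varsigma}
\newcommand{\conv}{{\rm conv}}
\newcommand{\tree}{{\rm tree}}
\newcommand{\ltb}{{\rm ltb}}
\newcommand{\tb}{{\rm tb}}
\newcommand{\lst}{{\rm list}}

\title{Block Codes with Few States: The Asymptotic Complexity of Conventional and Tail-Biting Trellises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\noindent{\bf Abstract:}
We study the largest rate of block codes with given error-correcting capability and given trellis complexity.
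For list decoding we determine this rate exactly, for conventional trellises, tree realizations, linear tail-biting trellises,
and general tail-biting trellises.
For the minimum distance the same formulas are achievable.
They are exact in explicit parameter ranges, and they are exact everywhere if the Gilbert--Varshamov bound is tight.
As a consequence, the sectioning bound of Lafourcade/Vardy is attained, and trees have no asymptotic advantage over trellises.
Furthermore, we will show that at large distances nonlinear tail-biting trellises attain the square-root bound
and need exponentially fewer states than all linear ones.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Long codes of positive rate and positive relative distance need exponentially many trellis states~\cite{LaVa95a}.
The basic asymptotic problem of trellis theory is to find the exponent:
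which rates~$R$ are possible for $q$-ary codes of length~$n$ and distance~$\delta n$ if at most $q^{\vs n}$ states are allowed
at each time? We refer to~\cite{Va98} for a survey.

For conventional trellises, lower bounds on~$\vs$ come from cutting the time axis into sections.
Zyablov/Sidorenko~\cite{ZySi93} use two sections and Lafourcade/Vardy~\cite{LaVa95b} any number of them.
Upper bounds have been derived from truncated convolutional codes by Kudryashov/Zakharova~\cite{KuZa89}, see also~\cite{ZySi93}.
For codes on the Gilbert--Varshamov bound the two sides agree, provided that this bound is tight~\cite{ZySi93}.
We are not aware of a construction matching the bound of~\cite{LaVa95b} in general.

Less is known for other graphs.
Forney~\cite{Fo03} introduced the constraint complexity of realizations on trees.
Kashyap~\cite{Ka09} proved that it can be smaller than the trellis complexity by a factor of order $\log n$, and he bounded it from below by
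a quantity of order $kd/(n\log n)$ for an $[n,k,d]$ code.
For MDS and Reed--Muller codes trees give no gain~\cite{KaTh12}.
A tail-biting trellis has at least the square root of the number of states that a conventional trellis needs at its midpoint~\cite{WLK95,CFV99}.
Few codes are known to meet this square-root bound~\cite{HaCh08}.
The structure theory of Koetter/Vardy~\cite{KoVa02,KoVa03} and the asymptotic bounds in~\cite{BJKS02} deal with linear tail-biting trellises.
To our knowledge it has been open whether nonlinear ones lead to better codes.

In this paper we will treat all four models.
Write $g(\delta)$ for the Gilbert--Varshamov rate. The answers are
\[
\begin{array}{ll}
 \min\{g(L\delta)+(L-1)\vs\mid L=1,2,\ldots\} & \text{(trellises and trees)},\\[.6ex]
 \min\big\{g(\delta),\ \inf_{L\geq1}\,(g(L\delta)+L\vs)\big\} & \text{(linear tail-biting trellises)},\\[.6ex]
 \min\big\{g(\delta),\ \inf_{L\geq2}\,(g(L\delta)+L\vs)\big\} & \text{(all tail-biting trellises)},
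\end{array}
\]
where in the last two lines~$L$ is real.
If~$\delta$ is the list-decoding radius, these are the exact optimal rates.
If~$\delta$ is the relative distance, we will prove that they are achievable and that the same expressions, with~$g$ replaced by the true
rate function of codes, are upper bounds.
Hence for the minimum distance our solution is unconditional only in certain ranges.
A complete unconditional solution would have to include the classical problem of the optimal rate, which is the case $\vs=1$.
One of the unconditional cases is that of binary codes with $1/4<\delta<1/2$.
Here every rate $R\leq g(\delta)$ is achievable with $\vs=R/2$, this is optimal, and linear tail-biting trellises need $\vs\geq2\delta R$.

The upper bound for general tail-biting trellises rests on the concavity of the entropy of path segments.
For conventional trellises we will select generators from a minimal-span basis, which shows that the sectioning bound is attained by a subcode of
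every linear code.
The nonlinear tail-biting trellises are built from the graphs of Ruzsa/Szemer\'edi~\cite{RuSz78} and Alon~\cite{Al02}, which in turn go back to
Behrend~\cite{Be46}.
Some open problems are listed at the end.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\F=\F_q$. Logarithms and entropies are to base~$q$.
A {\sl code\/} is any nonempty subset $\cC\subseteq\F^n$, and its positions are indexed by $0,\ldots,n-1$.
If~$\cC$ is linear, $\cC_I$ denotes the subcode of words vanishing outside the set~$I$.

\begin{defi}\label{D-models}
(a) A {\sl tail-biting trellis\/}~$T$ has disjoint finite vertex sets $V_0,\ldots,V_{n-1}$, and edges from~$V_i$ to $V_{i+1\bmod n}$ with labels in~$\F$.
A {\sl cycle\/} is a closed path of length~$n$ starting in~$V_0$, and~$T$ {\sl represents\/} the set of label sequences of its cycles.
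Its {\sl complexity\/} is $\max_i\log|V_i|$.
It is {\sl conventional\/} if $|V_0|=1$.
It is {\sl linear\/} if all vertices and edges lie on cycles, the~$V_i$ are $\F$-vector spaces, and the cycles, written as sequences of vertices
and labels, form a vector space.

(b) A {\sl tree realization\/} consists of a finite tree, an assignment of the~$n$ positions to its vertices, a finite state alphabet for each edge,
and for each vertex~$v$ a set~$\cC_v$ of allowed values for the symbols at~$v$ and the states incident with~$v$.
It represents the set of words that extend to an assignment allowed at all vertices.
Its {\sl complexity\/} is $\max_v\log|\cC_v|$.
\end{defi}

We will refer to the four types of representations as $\conv$, $\tree$, $\ltb$ (linear tail-biting), and $\tb$.
A conventional trellis is a tree realization on a path, with the edge sets in the role of the sets~$\cC_v$.

Let us recall the product construction~\cite{KschSo95,KoVa03}.
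The product of two trellises has the vertex sets $V_i\times V_i'$, its edges are pairs of edges, and labels are added.
It represents the sum of the two codes.
Write $[a,b]=\{a,a+1,\ldots,b\}$, read modulo~$n$, and $(a,b]=[a,b]\setminus\{a\}$.
If $x\in\F^n$ vanishes outside $[a,b]$, then~$\F x$ has an {\sl elementary trellis\/} with $V_i=\F$ for~$i$ in the {\sl span\/} $(a,b]$
and $V_i=0$ otherwise.
Hence a list of generators with spans yields a linear trellis in which $\dim V_i$ is the number of spans containing~$i$.
It is conventional if $a\leq b$ for all spans.
We will use the following two known facts.

\begin{theo}\label{T-known}
{\rm (a)} {\rm \cite{KschSo95,McE96}} Every linear code~$\cC$ has a basis whose vectors have distinct first nonzero positions~$a_l$ and distinct
last nonzero positions~$b_l$. For such a {\sl minimal-span basis\/} and every interval $I\subseteq\{0,\ldots,n-1\}$,
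the dimension of~$\cC_I$ is the number of~$l$ with $[a_l,b_l]\subseteq I$.

{\rm (b)} {\rm \cite{KoVa02}, \cite[Thm.~4.2]{KoVa03}} Every linear tail-biting trellis is isomorphic to a product of elementary trellises,
where the whole time axis is also admitted as a span.
\end{theo}

Put $\delta_0=1-1/q$ and let~$H_q$ be the $q$-ary entropy function.
Define $g(x)=1-H_q(x)$ for $0\leq x\leq\delta_0$ and $g(x)=0$ for $x\geq\delta_0$.
This function is convex and non-increasing.
The volume $V(m,r)$ of a Hamming ball of radius~$r$ in~$\F^m$ satisfies
\begin{equation}\label{e-vol}
   q^{-m g(r/m)-O(\log (m+1))}\leq V(m,r)\,q^{-m}\leq q^{-m g(r/m)}.
\end{equation}
Let $A(m,d)$ be the largest size of a code in~$\F^m$ with distance at least~$d$, and put
$\alpha(x)=\limsup_m\frac1m\log A(m,\lceil xm\rceil)$.
Then $\alpha\geq g$, and $\alpha(x)=0$ for $x\geq\delta_0$ by Plotkin's bound.
For $q=2$ it is a well-known open question whether $\alpha=g$.

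Throughout, we fix $0<\delta<\delta_0$ and $\vs>0$. We will make much use of
\begin{equation}\label{e-f}
   f(x)=x\,g(\delta/x)\ \text{ for }x>0,\qquad f(x)=0\ \text{ for }x\leq0.
\end{equation}
It vanishes for $x\leq\delta/\delta_0$, and $f'(x)=1+\log(1-\delta/x)$ for $x\geq\delta/\delta_0$.
Thus~$f$ is convex and differentiable with $0\leq f'\leq1$.

\begin{defi}\label{D-rates}
Let $X\in\{\conv,\tree,\ltb,\tb\}$, and consider sequences of codes of lengths $n\to\infty$ having representations of type~$X$ and
complexity at most~$\vs n$.

(a) $R_X(\delta,\vs)$ is the supremum of $\limsup\frac1n\log|\cC|$ over such sequences with minimum distance at least~$\delta n$.

(b) $R_X^{\lst}(\delta,\vs)$ is the same supremum over sequences in which each ball of radius~$\delta n$ contains at most $q^{o(n)}$ codewords.

(c) For a function $\varphi\geq0$ we put
\begin{align*}
  \Phi_{\conv}[\varphi]=\Phi_{\tree}[\varphi]&=\min\{\varphi(L\delta)+(L-1)\vs\mid L=1,2,\ldots\},\\
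  \Phi_{\ltb}[\varphi]&=\min\big\{\varphi(\delta),\ \inf\nolimits_{L\in[1,\infty)}(\varphi(L\delta)+L\vs)\big\},\\
  \Phi_{\tb}[\varphi]&=\min\big\{\varphi(\delta),\ \inf\nolimits_{L\in[2,\infty)}(\varphi(L\delta)+L\vs)\big\}.
\end{align*}
\end{defi}

Each $\Phi_X[\varphi]$ is concave, hence continuous, as a function of $\vs>0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sectioning Bounds}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we derive the upper bounds on the rate. The two cases of Definition~\ref{D-rates} can be handled simultaneously.
In case~(a) we call $\cD\subseteq\F^m$ {\sl admissible\/} if any two of its words have distance at least~$\delta n$, and we put $\varphi=\alpha$.
In case~(b) we call~$\cD$ admissible if each ball of radius~$\delta n$ contains at most~$\Lambda_n$ of its words,
where $\Lambda_n=q^{o(n)}$ is the given list size, and we put $\varphi=g$.
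Notice that the radius refers to~$n$ and not to~$m$.
If~$\cC$ is admissible and $\cD\times\{w\}\subseteq\cC$, then~$\cD$ is admissible as well.
Let $K(m)$ be the maximum of $\log|\cD|$ over the admissible $\cD\subseteq\F^m$.

\begin{lemma}\label{L-K}
Fix a real $L\geq1$. Then $K(m)\leq m\,\varphi(L\delta)+o(n)$, uniformly for $m\leq n/L+1$.
\end{lemma}

\begin{proof}
Fixing one symbol shows $K(m+1)\leq K(m)+1$, so we may assume $m\leq n/L$, that is, $\delta n\geq L\delta m$.
In case~(a) we have $K(m)=0$ for $m<\delta n$. For the remaining~$m$, which tend to infinity with~$n$, we use $K(m)\leq\log A(m,\lceil L\delta m\rceil)$.
In case~(b) double counting gives $|\cD|\,V(m,\delta n)\leq\Lambda_nq^m$, and~\eqref{e-vol} applies.
\end{proof}

We begin with trees. The following extends the argument of~\cite{LaVa95b} by means of the vertex cuts used in~\cite{Ka09}.

\begin{prop}\label{P-tree}
Let the admissible code $\cC\subseteq\F^n$ have a tree realization of complexity~$\kappa$, and let $L\geq1$ be an integer.
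Then there are at most~$2L$ integers $n_j\leq n/L$ with $\sum_jn_j\leq n$ such that
\[
   \log|\cC|\leq(L-1)\kappa+\sum\nolimits_jK(n_j).
\]
\end{prop}

\begin{proof}
Let the weight of a set of vertices be the number of positions assigned to it, and choose a root.
As long as the tree has weight greater than $n/L$, pick a deepest vertex whose subtree has weight greater than $n/L$,
put this vertex into a set~$W$, and delete its subtree.
This happens at most $L-1$ times.
Each component of the original tree minus~$W$ has weight at most $n/L$.
Merge components into groups of weight at most $n/L$ until no further merging is possible.
Then any two groups have total weight greater than $n/L$, so there are at most~$2L$ groups. Denote their weights by~$n_j$.

There are at most $q^{(L-1)\kappa}$ ways to choose an element of~$\cC_v$ for each $v\in W$.
Such a choice fixes the symbols at~$W$ and all states between~$W$ and the groups.
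The codewords compatible with it therefore form a Cartesian product over the groups.
If this product is nonempty, each factor is admissible.
\end{proof}

Apply this to distance~$d$ and $L=\lfloor n/d\rfloor+1$. Then $n_j<d$ and $K(n_j)=0$, and we obtain the following.
It removes the logarithmic factor from the bound in~\cite{Ka09}.

\begin{cor}\label{C-kd}
Every tree realization of a code of length~$n$, size~$q^k$, and distance~$d$ has complexity at least $k/\lfloor n/d\rfloor\geq kd/n$.
\end{cor}

Let us turn to tail-biting trellises.
Part~(a) below is a span count of the kind used in~\cite{CFV99}.
Part~(b) requires a different argument, and we will see in Section~\ref{S-nonlinear} that its restriction on~$m$ cannot be dropped.

\begin{theo}\label{T-tb}
Let the admissible code $\cC\subseteq\F^n$ have a tail-biting trellis~$T$ of complexity~$\sigma$. Then
\begin{equation}\label{e-tb}
    \log|\cC|\leq\frac nm\big(\sigma+K(m)\big)
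\end{equation}
holds {\rm (a)} for all $1\leq m\leq n$ if~$T$ is linear, and {\rm (b)} for all $1\leq m\leq n/2$ in general.
\end{theo}

\begin{proof}
(a) Factor~$T$ as in Theorem~\ref{T-known}(b), and select a basis of~$\cC$ among the generators.
Let $\lambda_1,\ldots,\lambda_k$ be the cardinalities of their spans. Then $\sum_l\lambda_l\leq\sum_i\dim V_i\leq n\sigma$.
Consider the~$n$ cyclic intervals $I_i=[i,i+m-1]$.
The $l$-th basis vector belongs to~$\cC_{I_i}$ for at least $m-\lambda_l$ values of~$i$.
Hence $nK(m)\geq\sum_i\dim\cC_{I_i}\geq km-n\sigma$.

(b) We proceed in two steps.

1) Give the edges of~$T$ distinct powers of~$2$ as weights, and choose for each codeword the lightest cycle representing it.
Suppose two chosen cycles contain different segments of length $m<n$ with the same endpoints and the same labels.
Then the heavier segment could be replaced by the lighter one, which is impossible.
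Thus a segment of a chosen cycle is determined by its endpoints and its labels.
Moreover, the label sequences of all segments with two given endpoints form an admissible set, because one and the same path completes all of them to
cycles.
Consequently, at most $q^{K(m)}$ segments of length~$m$ of chosen cycles have the same endpoints.

2) Pick one of the chosen cycles uniformly at random.
For $0\leq j\leq n$ let $P_{i,j}$ be its segment of length~$j$ starting in~$V_i$, including all vertices, and let
$h(j)$ be the average over~$i$ of the entropies $H(P_{i,j})$.
Then $h(0)\leq\sigma$ and $h(n)=\log|\cC|$.
By submodularity of the entropy,
\[
   H(P_{i,j+1})+H(P_{i+1,j+1})\geq H(P_{i,j+2})+H(P_{i+1,j}),
\]
and therefore~$h$ is concave. From~1) we get
\[
   h(m)\leq 2h(0)+K(m)\quad\text{and}\quad h(n)\leq h(n-m)+K(m).
\]
Since $n-m\geq m$, concavity yields
\[
   h(n-m)\leq h(0)+\frac{n-m}{m}\big(h(m)-h(0)\big)\leq h(0)+\frac{n-m}{m}\big(h(0)+K(m)\big).
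\]
Adding $K(m)$ we arrive at $h(n)\leq\frac nm(h(0)+K(m))$, as desired.
\end{proof}

\begin{cor}\label{C-upper}
For all four types, $R_X\leq\Phi_X[\alpha]$ and $R_X^{\lst}\leq\Phi_X[g]$.
\end{cor}

\begin{proof}
For $X=\conv$ this is the argument of~\cite{LaVa95b}.
Cut the axis into~$L$ sections of lengths at most $\lceil n/L\rceil$.
The paths through given vertices at the $L-1$ cuts carry a product of admissible sets, and Lemma~\ref{L-K} applies.
For $X=\tree$ combine Proposition~\ref{P-tree} with Lemma~\ref{L-K}.
In the tail-biting cases use Theorem~\ref{T-tb} with $m=\lfloor n/L\rfloor$, along with $\log|\cC|\leq K(n)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear Codes with Prescribed Spans}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first show that sectioning is the only obstruction to finding a large subcode with a small conventional trellis.
A {\sl sectioning\/} is a sequence $0=h_0<h_1<\ldots<h_L=n$, and its sections are $I_j=[h_{j-1},h_j-1]$.

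\begin{theo}\label{T-subcode}
Let $\cC\subseteq\F^n$ be linear and let $s_1,\ldots,s_{n-1}$ be nonnegative integers.
Consider the codes $\cD\subseteq\cC$ having a conventional trellis with $|V_i|\leq q^{s_i}$ for all $i\geq1$. Then
\begin{equation}\label{e-minmax}
   \max_{\cD}\,\log|\cD|=\min\Big(\sum_{j=1}^L\dim\cC_{I_j}+\sum_{j=1}^{L-1}s_{h_j}\Big),
\end{equation}
where the minimum is over all sectionings.
The maximum is attained by the product trellis of a subset of any minimal-span basis of~$\cC$.
\end{theo}

\begin{proof}
The paths through given vertices at times $h_1,\ldots,h_{L-1}$ carry a product set whose $j$-th factor lies in a coset of~$\cC_{I_j}$.
This proves~``$\leq$''.

Let $(a_l,b_l]$, $l=1,\ldots,k$, be the spans of a minimal-span basis. Consider the linear program
\[
   \text{maximize }\sum_lx_l\quad\text{subject to }\ 0\leq x_l\leq1\ \text{ and }\sum_{l:\ i\in(a_l,b_l]}x_l\leq s_i\ \text{ for }1\leq i<n.
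\]
The incidence matrix of a family of intervals is totally unimodular.
Hence the program and its dual have integral optimal solutions~\cite[Ch.~19]{Sch86}.
An integral primal solution selects basis vectors whose product trellis satisfies $\dim V_i\leq s_i$.
The dual asks to minimize $\sum_is_iy_i+\sum_lz_l$ subject to $y,z\geq0$ and $z_l+\sum_{i\in(a_l,b_l]}y_i\geq1$.
In an integral optimal solution we may assume that~$y$ is the indicator function of a set $\{h_1,\ldots,h_{L-1}\}$.
Then $\sum_lz_l$ counts the spans that avoid this set, that is, the intervals $[a_l,b_l]$ contained in a section.
By Theorem~\ref{T-known}(a) their number is $\sum_j\dim\cC_{I_j}$.
\end{proof}

Next we need codes with large subcodes on all intervals.
We call $\cC\subseteq\F^n$ a {\sl $(\delta,\Lambda)$-code\/} if its distance exceeds~$\delta n$ and each ball of radius~$\delta n$ contains at most~$\Lambda$
codewords.
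The following elementary fact will be used twice.
\begin{itemize}
\item[$(*)$] For all $c$ and $r$ there is a number~$\Lambda$ as follows. Given~$c$ maps on a set of more than~$\Lambda$ elements,
there is a subset of~$r$ elements on which each map is constant or injective.
\end{itemize}
Indeed, a map on $r^2$ elements takes~$r$ different values or has a fiber of size~$r$, and this can be iterated.

Let~$M$ divide~$n$ and split the positions into~$M$ consecutive blocks of equal length. An {\sl arc\/} is a union of cyclically consecutive blocks.
Fix arcs $A_1,\ldots,A_c$, not necessarily distinct.
For each~$\nu$ choose $k_\nu\geq1$ generators independently and uniformly among the vectors vanishing outside~$A_\nu$.
A set~$J$ is called {\sl linked\/} if it is the union of a subfamily of the~$A_\nu$ with connected intersection graph.
Put $k(J)=\sum_{A_\nu\subseteq J}k_\nu$.
The list-decoding part of the next proof adapts the argument of Zyablov/Pinsker~\cite{ZyPi81}.

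\begin{lemma}\label{L-random}
Fix $M$, $c$, and $\varepsilon>0$, and suppose $k(J)\leq(1-\varepsilon)\,n f(|J|/n)$ for all linked~$J$.
Then there exists~$\Lambda$, independent of~$n$, such that with probability $1-o(1)$ the generators are linearly independent and
span a $(\delta,\Lambda)$-code.
\end{lemma}

\begin{proof}
Let~$G$ be the generator matrix and write messages as $u=(u_1,\ldots,u_c)$ with $u_\nu\in\F^{k_\nu}$.
Let~$\eta$ be the smallest positive number among $f(j/M)$, $j=1,\ldots,M$.
For linked~$J$ we have $k(J)\geq1$ and thus $f(|J|/n)\geq\eta$. Hence~\eqref{e-vol} gives
\begin{equation}\label{e-gap}
   q^{k(J)}\,V(|J|,\delta n)\,q^{-|J|}\leq q^{-\varepsilon\eta n}.
\end{equation}

1) Let $u\neq0$. Take a connected component of the intersection graph of the arcs~$A_\nu$ with $u_\nu\neq0$, and let~$J$ be its union.
All other arcs with $u_\nu\neq0$ are disjoint from~$J$.
Therefore the restriction of~$uG$ to~$J$ depends only on the~$u_\nu$ with $A_\nu\subseteq J$, and it is uniformly distributed.
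There are at most~$2^M$ sets~$J$, and for each at most $q^{k(J)}$ partial messages.
By~\eqref{e-gap}, with probability $1-o(1)$ all these restrictions have weight greater than~$\delta n$.
This proves the linear independence and the distance.

2) Fix $t>1/(\varepsilon\eta)$. By~$(*)$ there is~$\Lambda$ such that any set of more than~$\Lambda$ messages contains $cq^t+2$ messages on which
each map $u\mapsto u_\nu$ is constant or injective.
Call~$\nu$ {\sl active\/} in the latter case. At least one index is active.
From this subset we pick $u^0,\ldots,u^t$ one after the other such that, for each active~$\nu$, the vector~$u^i_\nu$ is not in the affine span
of its predecessors.
This is possible because at most $cq^t$ messages are excluded at each step.

Let~$J$ be the union of a connected component of the active arcs, and let~$w^i$ be the restriction of $(u^i-u^0)G$ to~$J$.
It depends only on the differences $u^i_\nu-u^0_\nu$ with $A_\nu\subseteq J$.
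Each position of~$J$ lies in an active arc~$A_\nu$, and for this~$\nu$ the~$t$ differences are linearly independent.
Thus $w^1,\ldots,w^t$ are independent and uniformly distributed.
If the words~$u^iG$ lie in a ball of radius~$\delta n$, then so do the~$w^i$.
We take the union over~$J$, over the centers in~$\F^J$, and over the partial differences.
By~\eqref{e-gap} the probability of such a configuration is at most $2^Mq^nq^{-t\varepsilon\eta n}=o(1)$.
\end{proof}

Now we can construct the linear codes.
For $X=\ltb$ the generators have a single span length, as in a convolutional code, and the distance bound is of the type known
from~\cite{Co74,BJKS02}. For conventional trellises we use spans of all lengths and let Theorem~\ref{T-subcode} choose among them.

\begin{theo}\label{T-linear}
Let $X\in\{\conv,\tree,\ltb\}$ and $0<R<\Phi_X[g]$.
There exist~$M$ and~$\Lambda$ such that for all large multiples~$n$ of~$M$ there is a linear $(\delta,\Lambda)$-code in~$\F^n$ of dimension
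$Rn+O(1)$ with a representation of type~$X$ and complexity at most~$\vs n$.
\end{theo}

\begin{proof}
1) Let $X=\conv$ or $X=\tree$. Fix $0<\varepsilon<1$, an integer $L_1\geq1+2/\vs$, and $M\geq2L_1/\varepsilon$. Put
\[
   F(j)=(1-\varepsilon)f(j/M),\qquad \Delta_j=F(j)-2F(j-1)+F(j-2).
\]
By convexity $\Delta_j\geq0$, and $\sum_{i=1}^j(j-i+1)\Delta_i=F(j)$.
On each arc of~$i$ blocks that does not wrap around we place $\lfloor n\Delta_i\rfloor$ random generators, omitting the arc if this number is zero.
An interval of~$j$ blocks then contains between $nF(j)-M^2$ and $nF(j)$ generators.
Linked sets are such intervals, so Lemma~\ref{L-random} provides a $(\delta,\Lambda)$-code~$\cC$ with independent generators.

We apply Theorem~\ref{T-subcode} with $s_i=s=\lfloor\vs n\rfloor-1$ for all~$i$.
For a sectioning with $L\geq L_1$ we have $(L-1)s\geq n$ if~$n$ is large.
Let $L<L_1$ and $|I_j|=x_jn$.
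The full blocks inside~$I_j$ have total length at least $(x_j-2/M)n$. Since $0\leq f'\leq1$, we get
\[
   \dim\cC_{I_j}\geq n\big(f(x_j)-\varepsilon x_j-2/M\big)-M^2 .
\]
By convexity, $\sum_jf(x_j)\geq Lf(1/L)=g(L\delta)$.
Hence the minimum in~\eqref{e-minmax} is at least $n(\Phi_{\conv}[g]-2\varepsilon)-O(1)$, which exceeds~$Rn$ if~$\varepsilon$ is small enough.
We keep $\lfloor Rn\rfloor$ of the selected basis vectors. Their product trellis has complexity at most~$s$.
Since their starting points are distinct, at most $s+1$ of the intervals $[a_l,b_l]$ contain any given position.
So the trellis has at most $q^{s+1}$ edges at each time, which settles $X=\tree$ as well.

2) Let $X=\ltb$. By continuity there exist $\vs'<\vs$ and $R'>R$ such that~$R'$ is at most the value of $\Phi_{\ltb}[g]$ at~$\vs'$.
With $x=1/L$ this reads
\begin{equation}\label{e-line}
   R'\leq f(1)\quad\text{and}\quad R'x-\vs'\leq f(x)\ \text{ for }0<x\leq1 .
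\end{equation}
Choose~$M$ such that $2R/M\leq\vs-\vs'$ and $M\vs\geq R$, and put $\lambda=\min\{M,\lfloor M\vs/R\rfloor\}$.
For each of the~$M$ starting blocks we place $\lfloor Rn/M\rfloor$ random generators on the arc of~$\lambda$ blocks beginning there.
The product trellis has complexity at most $\lambda Rn/M\leq\vs n$.
If a linked set~$J$ consists of $j<M$ blocks, then $\lambda\leq j<M$, and with $x=j/M$ we obtain
\[
   \frac{k(J)}n\leq\frac{(j-\lambda+1)R}{M}\leq Rx-\vs+\frac{2R}M\leq Rx-\vs'\leq\frac R{R'}f(x).
\]
For the full circle, $k(J)/n\leq R\leq\frac R{R'}f(1)$. Now Lemma~\ref{L-random} applies with $1-\varepsilon=R/R'$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonlinear Tail-Biting Trellises}\label{S-nonlinear}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a linear trellis a generator with a long span costs one state dimension at almost all times.
We will now replace such generators by a nonlinear trellis that costs half as much.
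The underlying graph is taken from~\cite{RuSz78,Al02}. A related halving for tensor networks appears in~\cite{VrCh17}.
For the reader's convenience we include the proof.

\begin{lemma}\label{L-Behrend}
Fix $M\geq3$. For each~$N$ there are disjoint layers $Y_0,\ldots,Y_{M-1}$ of size~$MN$ and a set $\Gamma\subseteq Y_0\times\ldots\times Y_{M-1}$
of size $N^{2-o(1)}$ with the following properties.

{\rm (a)} Two different elements of~$\Gamma$ agree in at most one layer.

{\rm (b)} Let $\Gamma'\subseteq\Gamma$ and form the graph with the edges $\gamma_j\to\gamma_{j+1\bmod M}$ for $\gamma\in\Gamma'$.
Its closed paths of length~$M$ starting in~$Y_0$ are exactly the elements of~$\Gamma'$.
\end{lemma}

\begin{proof}
Following Behrend~\cite{Be46}, put $e=\lfloor\sqrt{\log N}\rfloor$ and $D=\lfloor N^{1/e}\rfloor$.
Consider the integers with~$e$ digits in base~$D$, all of them smaller than $D/M$.
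Let $A\subseteq\{0,\ldots,N-1\}$ consist of those for which the sum of the squares of the digits takes its most frequent value.
Then $|A|\geq(D/M)^e/(eD^2)=N^{1-o(1)}$.
An equation $a_1+\ldots+a_{M-1}=(M-1)a$ in~$A$ involves no carries and hence holds digit by digit.
Since spheres are strictly convex, it forces $a_1=\ldots=a_{M-1}=a$.

Let each layer be a copy of $\{0,\ldots,MN-1\}$, and let~$\Gamma$ consist of the progressions $(x+ja)_{j=0}^{M-1}$ with $0\leq x<N$ and $a\in A$.
Property~(a) is clear.
Let $(y_0,\ldots,y_{M-1})$ be a closed path as in~(b).
Its closing edge comes from a progression in~$\Gamma'$, so $y_0=x$ and $y_{M-1}=x+(M-1)a$ for the parameters $x,a$ of that progression.
The differences $y_j-y_{j-1}$, $1\leq j<M$, lie in~$A$ and add up to $(M-1)a$. Hence they all equal~$a$.
\end{proof}

\begin{theo}\label{T-nonlinear}
Let $0<R<\Phi_{\tb}[g]$. There exists~$\Lambda$ such that for infinitely many~$n$ there is a $(\delta,\Lambda)$-code in~$\F^n$ of size at least~$q^{Rn}$
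with a tail-biting trellis of complexity at most~$\vs n$.
\end{theo}

\begin{proof}
Write $R'=\Phi_{\tb}[g]$. Then $R'\leq f(1)$ and $R'x-\vs\leq f(x)$ for $0<x\leq1/2$.
Let $r_0x-\vs_0$ be the tangent to~$f$ at $x=1/2$, that is,
\[
   r_0=f'(1/2),\qquad \vs_0=r_0/2-f(1/2)\geq0 .
\]
If $R'\leq r_0$, then $f(x)\geq f(1/2)+R'(x-1/2)\geq R'x-\vs$ also for $x\geq1/2$.
In this case $R'\leq\Phi_{\ltb}[g]$, and Theorem~\ref{T-linear} applies. So let $R'>r_0$.

1) {\sl The linear part.}
If $r_0>0$, then $\vs_0>0$, and $\Phi_{\ltb}[g]$ is at least~$r_0$ at~$\vs_0$ because the tangent lies below~$f$ and $r_0<f(1)$.
Thus for any $0<r<r_0$, Theorem~\ref{T-linear} provides linear $(\delta,\Lambda_0)$-codes~$\cC_0$ of dimension $rn+O(1)$ with
trellises~$T_0$ of complexity at most~$\vs_0n$.
If $r_0=0$, we put $r=0$ and $\cC_0=\{0\}$, with the trivial trellis.
Choose~$r$ and $0<u<R'-r_0$ such that $r+u>R$. Then
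\begin{equation}\label{e-budget}
   \vs_0+u/2<R'/2-f(1/2)\leq\vs .
\end{equation}
Since $r+u<f(1)$, there is $M\geq3$ such that $\eta:=f(1-1/M)-r-u>0$.
We let~$n$ run through the multiples of~$M$ for which~$\cC_0$ is available.

2) {\sl The trellis.}
Take~$\Gamma$ from Lemma~\ref{L-Behrend} with $N=\lceil q^{un/2}\rceil$, so that $|\Gamma|=q^{un+o(n)}$.
Split the positions into blocks $B_0,\ldots,B_{M-1}$ of length $n/M$.
For $i\in B_j$ let~$V_i$ be a copy of~$Y_j$, and choose labels $z_i(y)\in\F$, $y\in Y_j$, independently and uniformly.
For $\Gamma'\subseteq\Gamma$ define the trellis $T(\Gamma')$ as follows.
If~$i$ is not the last position of its block, each $y\in V_i$ is joined to $y\in V_{i+1}$.
At the last position of~$B_j$ we use the edges $\gamma_j\to\gamma_{j+1\bmod M}$ with $\gamma\in\Gamma'$.
Every edge leaving $y\in V_i$ gets the label $z_i(y)$.

By Lemma~\ref{L-Behrend}(b) the cycles of $T(\Gamma')$ correspond to the elements $\gamma\in\Gamma'$. Denote their label sequences by $z(\gamma)$.
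Hence $T_0\times T(\Gamma')$ represents
\[
    \cC=\bigcup_{\gamma\in\Gamma'}\big(z(\gamma)+\cC_0\big).
\]
Its complexity is at most $\vs_0n+\log(MN)$, which by~\eqref{e-budget} is at most~$\vs n$ for large~$n$.
By~\eqref{e-vol}, a random word that is uniform on $M-1$ of the blocks is within distance~$\delta n$ of a given coset of~$\cC_0$ with probability at most
\begin{equation}\label{e-p}
    p:=|\cC_0|\,q^{-nf(1-1/M)},\quad\text{and}\quad |\Gamma|\,p=q^{-\eta n+o(n)}.
\end{equation}

3) {\sl List size.}
Fix $t\geq2$ with $t\eta>1$. By~$(*)$ there is~$\Lambda_1$ such that any set of more than~$\Lambda_1$ elements of~$\Gamma$ contains
$\gamma^1,\ldots,\gamma^t$ whose entries, in each layer, are all equal or all distinct.
By Lemma~\ref{L-Behrend}(a) they are all equal in at most one layer.
Therefore the words $z(\gamma^1),\ldots,z(\gamma^t)$ are independent and uniform on $M-1$ blocks.
The probability that some ball of radius~$\delta n$ meets all the cosets $z(\gamma^i)+\cC_0$ for some such tuple is thus at most
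$q^n(|\Gamma|p)^t=o(1)$.
Outside this event each ball of radius~$\delta n$ contains at most $\Lambda_0\Lambda_1$ words of~$\cC$.

4) {\sl Distance.}
For $\gamma\neq\gamma'$ the word $z(\gamma)-z(\gamma')$ is uniform on $M-1$ blocks, again by Lemma~\ref{L-Behrend}(a).
Call~$\gamma$ bad if this word is within distance~$\delta n$ of~$\cC_0$ for some $\gamma'\neq\gamma$.
By~\eqref{e-p} each~$\gamma$ is bad with probability $o(1)$.
So there is a labeling for which the conclusion of~3) holds and at most half of~$\Gamma$ is bad.
Let~$\Gamma'$ consist of the remaining elements.
Then the cosets forming~$\cC$ are at mutual distance greater than~$\delta n$, and~$\cC$ is a $(\delta,\Lambda_0\Lambda_1)$-code of size
$|\Gamma'|\,|\cC_0|=q^{(r+u)n+o(n)}$.
\end{proof}

\begin{rem}\label{R-edges}
The trellis $T(\Gamma')$ has few vertices, but at~$M$ times it has $N^{2-o(1)}$ edges. For list decoding this can be avoided.
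Replace $T(\Gamma')$ by a product of~$P$ independent copies of $T(\Gamma)$, each built with $\lceil N^{1/P}\rceil$ in place of~$N$,
and shift the $j$-th copy cyclically by~$j$ positions.
Then at most one copy branches at any time, so the edges outnumber the vertices by a factor of at most $\lceil N^{1/P}\rceil$.
In Step~3) one first passes to a subset on which one of the copies takes distinct values and conditions on the labels of the other copies.
That step also bounds the number of cycles representing a given word, so the rate is unchanged.
Step~4), however, destroys the product structure.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Asymptotic Trellis Complexity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Corollary~\ref{C-upper} and Theorems~\ref{T-linear} and~\ref{T-nonlinear} combine to our main result.

\begin{theo}\label{T-main}
Let $0<\delta<\delta_0$, $\vs>0$, and $X\in\{\conv,\tree,\ltb,\tb\}$. Then

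{\rm (a)} $R_X^{\lst}(\delta,\vs)=\Phi_X[g]$, and every smaller rate is achievable with bounded list size.

{\rm (b)} $\Phi_X[g]\leq R_X(\delta,\vs)\leq\Phi_X[\alpha]$.

\noindent
Except for $X=\tb$, linear codes suffice for the lower bounds.
\end{theo}

The two sides of~(b) agree if $\alpha=g$. They also agree in the limit $q\to\infty$, because $g(x)\to1-x$ and $\alpha(x)\leq1-x$ for $0\leq x\leq1$.
Moreover, Plotkin's bound gives the following exact values without any hypothesis.

\begin{cor}\label{C-exact}
{\rm (a)} Let $\ell=\lceil\delta_0/\delta\rceil-1$. If $\vs\leq g(\ell\delta)$, then $R_{\conv}(\delta,\vs)=R_{\tree}(\delta,\vs)=\ell\vs$.

{\rm (b)} Let $\delta>\delta_0/2$ and $\vs\leq g(\delta)/2$. Then
\[
   R_{\conv}(\delta,\vs)=\vs,\qquad R_{\ltb}(\delta,\vs)\leq\frac{\delta_0}{\delta}\,\vs<2\vs=R_{\tb}(\delta,\vs).
\]
\end{cor}

\begin{proof}
(a) The choice $L=\ell+1$ gives the upper bound.
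Since~$g$ is convex and $g((\ell+1)\delta)=0$, we have $g(L\delta)\geq(\ell+1-L)g(\ell\delta)$ for $L\leq\ell$.
Hence $g(L\delta)+(L-1)\vs\geq\ell\vs$ for all integers $L\geq1$.

(b) The first identity is~(a) with $\ell=1$.
The upper bounds follow with $L=\delta_0/\delta$ and $L=2$, and $\Phi_{\tb}[g]=\min\{g(\delta),2\vs\}=2\vs$.
\end{proof}

In the range of~(b) the square-root bound is thus attained asymptotically, but not by any linear trellis.
It is convenient to solve Theorem~\ref{T-main}(a) for the complexity.

\begin{cor}\label{C-inverse}
For $0<R\leq g(\delta)$ let $\vs_X$ be the least~$\vs$ such that $R_X^{\lst}(\delta,\vs)\geq R$. Then
\[
  \vs_{\conv}=\vs_{\tree}=\max_{L=2,3,\ldots}\frac{R-g(L\delta)}{L-1},\qquad
  \vs_{\ltb}=\delta\log\frac{q-1}{q^{1-R}-1}.
\]
If $R\leq f'(1/2)$, then $\vs_{\tb}=\vs_{\ltb}$. Otherwise $\vs_{\tb}=\frac12\big(R-g(2\delta)\big)<\vs_{\ltb}$.
At capacity, that is, for $R=g(\delta)$, we have $\vs_{\conv}=g(\delta)-g(2\delta)$.
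\end{cor}

\begin{proof}
The first formula is immediate, and for $R=g(\delta)$ its maximum is attained at $L=2$ because~$g$ is convex.
The numbers $\vs_{\ltb}$ and $\vs_{\tb}$ are the maxima of the concave function $Rx-f(x)$ on $(0,1]$ and $(0,1/2]$, respectively.
Since $f'(1)\geq f(1)\geq R$, the first maximum is attained where $f'(x)=R$, that is, where $\delta/x=1-q^{R-1}$.
Substituting this gives the stated value.
The maximum point exceeds $1/2$ exactly if $R>f'(1/2)$, and then $Rx-f(x)$ is strictly increasing on $(0,1/2]$.
\end{proof}

\begin{exa}
For binary codes at list-decoding capacity the optimal exponents are as follows.
By Theorem~\ref{T-main}(b) they are also achieved by codes whose distance meets the Gilbert--Varshamov bound.
\[
\begin{array}{c|c|c|c|c}
 \delta & R=g(\delta) & \vs_{\conv}=\vs_{\tree} & \vs_{\ltb} & \vs_{\tb}\\ \hline
 0.11 & 0.500 & 0.260 & 0.140 & 0.140\\
 0.25 & 0.189 & 0.189 & 0.101 & 0.094\\
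 0.40 & 0.029 & 0.029 & 0.023 & 0.015
\end{array}
\]
Below the Gilbert--Varshamov bound more than two sections become relevant.
For instance, Corollary~\ref{C-exact}(a) shows that for binary codes of relative distance~$0.1$ and rate~$0.1$ the optimal exponent of conventional
trellises is exactly~$0.025$.
\end{exa}

\section*{Some Open Problems}
\begin{itemize}
\item[--] Is the upper bound in Theorem~\ref{T-main}(b) attained for alphabets where $\alpha\neq g$?
      For conventional trellises, Theorem~\ref{T-subcode} reduces this to finding linear codes whose subcodes on all intervals are optimal simultaneously.
\item[--] The codes in Theorem~\ref{T-nonlinear} are nonlinear. Can linear codes over a fixed field, equipped with nonlinear trellises,
      attain the rate $\Phi_{\tb}[g]$?
\item[--] Does Theorem~\ref{T-nonlinear} remain true for the minimum distance if edges are counted instead of vertices? See Remark~\ref{R-edges}.
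\item[--] Determine the analogue of Theorem~\ref{T-main} for cubic trees when only the state alphabets, and not the local constraints, are bounded.
\end{itemize}

\end{document}
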